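# A universal expansion of the Hausdorff dimension of Julia sets at every parabolic parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the singularity of $d(c)=\dim_H J(z^2+c)$ at every parabolic parameter, real or not, with any number of petals and in every non-tangential direction. Up to an affine function and a positive factor, the leading term is an explicit function depending only on the number of petals and on the limiting dimension. The expansion has a power-saving error and can be differentiated any number of times. It also holds for transversal families of rational maps.

## 1. Introduction

### Known results

Let $c_0$ be a parabolic parameter of $z^2+c$, and put $h=d(c_0)$. McMullen [McM] proved that $d(c)\to h$ under non-tangential approach. Asymptotics of the derivative were known in two situations.

* **Real parameters with two petals, approached along $\mathbb R$.** Extending [J1], Jaksztas and Zinsmeister [JZ] proved a trichotomy. If $h<4/3$, then $d'(c)\sim-K^\pm|c-c_0|^{3h/2-2}$ as $c\to c_0^\pm$, with $K^+>K^->0$. If $h=4/3$, then $d'(c)\sim K_0\log|c-c_0|$. If $h>4/3$, then $d'(c)$ converges.
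* **The parameter $1/4$.** Havard and Zinsmeister [HZ] proved $d'(c)\asymp(1/4-c)^{h-3/2}$ as $c\nearrow1/4$. It is also known that $d''\to+\infty$ there; see [J2, §1]. Jaksztas [J2] found the asymptotics of the radial derivative along every ray except $c>1/4$. He observed numerically that its coefficient is monotone in the angle and changes sign, and left this open.

For the non-parabolic parameter $-2$, see [J3, DGM].

### Setting

Let $(f_c)$ be a holomorphic family of rational maps of degree at least $2$, with $c$ near $c_0\in\mathbb C$. Write $f=f_{c_0}$, $J=J(f)$, $d(c)=\dim_HJ(f_c)$ and $h=d(c_0)$. Normalize so that $\infty\notin J$. We make two assumptions.

**(H1)** $J$ contains no critical point, and $f$ has exactly one parabolic cycle $\mathcal O$. It has period $k$, its multiplier $\lambda_0$ is a primitive $q$-th root of unity, and each point $\alpha\in\mathcal O$ has exactly $q$ attracting petals.

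**(H2)** The number
$$b=\begin{cases}q^2\lambda'(c_0)/\lambda_0,& q\ge2,\\ -2\,(f^k)''(\alpha)\,\partial_cf_c^k(\alpha)|_{c=c_0},&q=1\end{cases}$$
is nonzero. Here $\lambda(c)$ is the multiplier of the continuation of $\mathcal O$.

Every parabolic parameter of $z^2+c$ satisfies both. Indeed, (H1) holds because there is only one finite critical point, and (H2) is the transversality theorem of Douady and Hubbard [DH, Exposé XIV], reproved in [BT2].

Put $\kappa=1$ if $q\ge2$ and $\kappa=2$ if $q=1$, and set
$$\zeta=b(c-c_0),\qquad s=\Big(1+\frac1q\Big)h,\qquad \beta=\frac{s-1}{\kappa}.$$
Since $q/(q+1)<h<2$ by [ADU, §8], we have $0<\beta<2$. For $0\le a<1$ let
$$\Sigma_a=\{\xi^\kappa:\ |\operatorname{Re}\xi|>a|\xi|\}.$$
Thus $\Sigma_0=\mathbb C\setminus i\mathbb R$ if $q\ge2$, and $\Sigma_0=\mathbb C\setminus(-\infty,0]$ if $q=1$. The omitted directions are those of parabolic implosion, along which $d$ can be discontinuous [DSZ].

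On $\mathbb C\setminus\{iv:v\in\mathbb R,\ |v|\ge2\pi\}$ define
$$E(y)=e^{y}\Big(\frac{y}{e^y-1}\Big)^{1+1/q}=e^{\frac{q-1}{2q}y}\Big(\frac{y/2}{\sinh(y/2)}\Big)^{1+1/q},\qquad \log E(0)=0 .$$
For $q=1$ this function is even. So in all cases $M(\xi^\kappa)=E(\xi)$ defines a holomorphic function $M$. We have $|M(\zeta)|^h=1+m\operatorname{Re}\zeta+O(|\zeta|^2)$, where $m=h(q-1)/(2q)$ if $q\ge2$ and $m=-h/12$ if $q=1$. For $\zeta\in\Sigma_0$ put
$$\Omega(\zeta)=\int_0^\infty\Big(|M(\tau^\kappa\zeta)|^h-1-\chi(\tau)\,m\,\tau^\kappa\operatorname{Re}\zeta\Big)\frac{d\tau}{\tau^{s}}.\tag{1}$$
Here $\chi=0$ if $\beta<1$, $\chi=\mathbf 1_{(0,1]}$ if $\beta=1$, and $\chi=1$ if $\beta>1$. The integral converges, and $\Omega$ depends only on $q$ and $h$.

### New results

**Theorem 1.** *Assume (H1) and (H2). There are $K>0$, $A\in\mathbb C$ and $\gamma=\gamma(q,h)>0$ with the following property. For every $a\in(0,1)$ and all sufficiently small $\zeta\in\Sigma_a$, the map $f_c$ is hyperbolic and*
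$$d(c)=h+\operatorname{Re}(A\zeta)+K\,\Omega(\zeta)+\mathcal E(\zeta),$$
*where*
$$|\nabla^j\mathcal E(\zeta)|\le C_{a,j}\,|\zeta|^{\beta+\gamma-j}\qquad\text{for all }j\ge0.$$
*If $\beta<1$, one can take $A=0$.*

**Proposition 2.**

1. *If $\beta\neq1$, then $\Omega(r\zeta)=r^\beta\Omega(\zeta)$ for $r>0$. If $\beta=1$, then $\Omega(r\zeta)=r\Omega(\zeta)+\frac m\kappa\, r\log(1/r)\operatorname{Re}\zeta$.*
2. *The Laplacian $\Delta\Omega$ is strictly positive and homogeneous of degree $\beta-2$.*
3. *If $h>1$ and $\beta\ne1$, then*
$$\Omega(1)=\frac{\Gamma(1-s)\Gamma(h/q)}{\Gamma(1-h)},\qquad\text{and for }q\ge2,\quad \Omega(-1)=\frac{\Gamma(1-s)\Gamma(h)}{\Gamma(1-h/q)}.$$
4. *Let $h>1$ and $\beta<1$. The even function $\omega(\theta)=\Omega((-e^{i\theta})^\kappa)$, $|\theta|<\pi/2$, satisfies $\omega(0)<0$, $\omega'>0$ on $(0,\pi/2)$, and $\omega(\theta)\to+\infty$ as $\theta\to\pi/2$. If $q\ge2$, then $\Omega>0$ on $\{\operatorname{Re}\zeta>0\}$.*

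In the quadratic family $h>1$, by Zdunik's theorem [Z].

**Corollary 3.** *Let $c_0$ be any parabolic parameter of $z^2+c$. Put $h_*=2q/(q+1)$ if $q\ge2$, and $h_*=3/2$ if $q=1$. Let $\zeta\to0$ in $\Sigma_a$, where $a>0$.*

1. *If $h<h_*$, then $|\nabla d|\asymp|c-c_0|^{\beta-1}$. If $h=h_*$, then $|\nabla d|\asymp\log(1/|c-c_0|)$. If $h>h_*$, then $\nabla d$ has a limit independent of the direction.*
2. *In all cases $\Delta d\asymp|c-c_0|^{\beta-2}\to+\infty$.*
3. *Suppose $h<h_*$, and let $\theta_*$ be the unique zero of $\omega$ in $(0,\pi/2)$. Along the ray through $\zeta=(-e^{i\theta})^\kappa$, the outward radial derivative of $d$ tends to $-\infty$ if $|\theta|<\theta_*$, and to $+\infty$ if $\theta_*<|\theta|<\pi/2$. If $q\ge2$, it tends to $+\infty$ along every ray in $\{\operatorname{Re}\zeta>0\}$.*

This includes the cusps of small Mandelbrot sets, which were deferred in [JZ]. At $c_0=1/4$, Theorem 1 shows that the coefficient studied in [J2] is a positive multiple of $\omega$. So Proposition 2(4) proves the monotonicity and the sign change left open there.

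In the setting of [JZ], all three cases become sharper.

**Corollary 4.** *Let $c_0$ be a real parabolic parameter of $z^2+c$ with two petals, and let $c\to c_0^\pm$ along $\mathbb R$. If $h\ne4/3$, then*
$$d'(c)=A_0-K^\pm|c-c_0|^{\frac32h-2}\big(1+O(|c-c_0|^\gamma)\big),\qquad \frac{K^-}{K^+}=-2\cos\frac{\pi h}2 .$$
*For $h<4/3$ we have $K^\pm>0$ and may take $A_0=0$. For $h>4/3$ we have $K^\pm<0$, so $d'$ has a strict local minimum at $c_0$, with Hölder exponent exactly $3h/2-2$. If $h=4/3$, then*
$$d'(c)=K_0\log|c-c_0|+A^\pm+O(|c-c_0|^\gamma),\qquad K_0>0.$$

### Method and quoted results

We do not estimate the holomorphic motion of the Julia set, as [HZ, J1, J2, JZ] do. Instead we expand an induced transfer operator in operator norm, treating $\zeta$ and $\bar\zeta$ as independent complex variables. Inducing past parabolic points follows [ADU, MU]. Complexifying $(z,\bar z)$ follows [R, JP]. Comparing near-parabolic maps with a model flow is in the spirit of [McM, BT1].

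We use the basic theory in [Mil] and the following facts about the Poincaré series
$$\mathcal P_c(t,z)=\sum_{n\ge0}\ \sum_{f_c^n(y)=z}|(f_c^n)'(y)|^{-t}.$$

* **(F1)** If $f_c$ is hyperbolic and $z\in J(f_c)$, the series converges for $t>d(c)$ and diverges for $t<d(c)$. This is Bowen's formula [R].
* **(F2)** The series $\mathcal P_{c_0}(t,z)$ diverges for $0<t<h$ and every $z$. Moreover $f$ has an $h$-conformal probability measure with support $J$ [ADU, McM].

All backward orbits used below stay in a bounded subset of $\mathbb C$, so Euclidean and spherical derivatives are interchangeable.

## 2. Proofs of Proposition 2 and the corollaries

**Part 1** follows by substituting $\tau\mapsto r^{-1/\kappa}\tau$ in (1).

**Part 2.** The subtracted terms in (1) are harmonic, so
$$\Delta\Omega(\zeta)=h^2\int_0^\infty\tau^{2\kappa-s}\,\big(|M|^{h-2}|M'|^2\big)(\tau^\kappa\zeta)\,d\tau>0 .$$
Differentiation under the integral is allowed because $s<2\kappa+1$ and the integrand decays exponentially. Homogeneity follows by the same substitution.

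**Part 3.** Let $\zeta=1$, or $\zeta=-1$ if $q\ge2$. Then
$$\tau^{-s}M(\tau^\kappa\zeta)^h=e^{-p\tau}(1-e^{-\tau})^{-s},$$
with $p=h/q$ or $p=h$ respectively. Regard $h$ as a complex variable, with $s,p,m$ proportional to it. For $0<\operatorname{Re}s<1$, Euler's beta integral gives
$$\frac{\Gamma(p)\Gamma(1-s)}{\Gamma(p+1-s)}=\int_0^1\frac{M(\tau^\kappa\zeta)^h-1-m\zeta\tau^\kappa}{\tau^s}\,d\tau+\int_1^\infty\frac{M(\tau^\kappa\zeta)^h}{\tau^s}\,d\tau+\frac1{1-s}+\frac{m\zeta}{\kappa+1-s}.$$
Both sides are meromorphic for $0<\operatorname{Re}s<2\kappa+1$, so they agree there. For real $h$ with $\beta\in(0,2)\setminus\{1\}$, the right side equals (1).

**Part 4.** By part 3, $\omega(0)<0$, and $\Omega(1)>0$ if $q\ge2$. The product formula for $\sinh$ gives
$$|E(y)|=e^{\frac{q-1}{2q}\operatorname{Re}y}\prod_{n\ge1}\Big|1+\frac{y^2}{4\pi^2n^2}\Big|^{-1-1/q}.$$
Take $y=-\tau e^{i\theta}$ with $0<\theta<\pi/2$. The exponential factor is nondecreasing in $\theta$, and every other factor has positive $\theta$-derivative. Hence $\omega'>0$.

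At $\theta=\pi/2$, the integrand of (1) has a singularity of order $|\tau-2\pi|^{-s}$, with $s>1$. So $\omega\to+\infty$ by monotone convergence.

Finally, $|\sinh(u+iv)|^2=\sinh^2u+\sin^2v$ and $u^2\sin^2v\le v^2\sinh^2u$. These imply $|E(y)|\ge E(\operatorname{Re}y)$. Thus $\Omega(\zeta)\ge\Omega(\operatorname{Re}\zeta)>0$ when $q\ge2$ and $\operatorname{Re}\zeta>0$. ∎

**Corollary 3** follows from Theorem 1 with $j=1,2$ and Proposition 2. Indeed, $\beta-1$ has the sign of $h-h_*$, and $m\ne0$. For $\beta<1$, parts 1 and 4 show that $\nabla\Omega$ never vanishes. ∎

**Corollary 4.** Here $q=2$, and $b=-4\lambda'(c_0)<0$ by [JZ, §3]. So $c>c_0$ corresponds to $\zeta<0$. For $\beta\ne1$, Theorem 1 gives the stated formula with
$$K^+=-\beta K|b|^\beta\,\Omega(-1),\qquad K^-=\beta K|b|^\beta\,\Omega(1).$$
Part 3 gives the signs. By the reflection formula,
$$\frac{\Omega(1)}{\Omega(-1)}=\frac{\sin\pi h}{\sin(\pi h/2)}=2\cos\frac{\pi h}{2}.$$
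For $\beta=1$, part 1 gives the result with $K_0=K|b|m$. ∎

The rest of the paper proves Theorem 1.

## 3. Long orbits near the parabolic point

Fix $\alpha\in\mathcal O$ and write $\zeta=\xi^\kappa$. By (H2), $f_c^k$ has a fixed point near $\alpha$ that depends holomorphically on $\xi$ and whose multiplier $\lambda$ satisfies
$$x:=q^2\log(\lambda/\lambda_0)=\xi+O(\xi^2).$$
For $q=1$, this follows by solving $f_c^k(z)=z$ for $c$ as a function of $z$.

Move this fixed point to $0$. Remove the nonresonant terms $z^j$, $2\le j\le 2q$, $j\ne q+1$, by polynomial changes of coordinate, and then rescale. By (H1), this gives a coordinate, holomorphic in $\xi$, in which the local inverse of $f_c^{kq}$ is
$$G_\xi(z)=e^{-x/q}\,z\,\big(1-z^q/q+O(z^{2q})\big).\tag{2}$$

Fix $a\in(0,1)$. From now on, constants $C,\delta>0$ and implied constants may depend on $a$. Put
$$H=\{|y|<1\}\cup\{|\operatorname{Re}y|>a|y|\},\qquad H'=\{|y|<3\}\cup\{|\operatorname{Re}y|>a|y|/2\}.$$
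Both sets are star-shaped about $0$. On $H'$ we have the elementary bounds
$$|e^y-1|\asymp\min(1,|y|)\max(1,|e^y|),\qquad |(\log E)'(y)|\le C,\qquad \log|E(y)|\le C-\delta|y|.\tag{3}$$
If $\xi$ is small and $n\xi\in H$, then $H'$ contains $jx$ for $0\le j\le n$. It also contains the segment from $nx$ to $\tau\xi$ for each $\tau\in[n,n+1]$.

**Lemma 5.** *Consider a family (2). Let $R_0$ be sufficiently large, independently of $a$, and let $\Pi$ be a component of $\{\operatorname{Re}z^{-q}>R_0\}$. There is a holomorphic function $\rho$ on $\Pi$, independent of $a$, with the following property. For each open $V\Subset\Pi$ there is $r_0>0$ such that, for*
$$n\ge1,\qquad |\xi|<r_0,\qquad n\xi\in H,\qquad z\in V,$$
*the first $n$ iterates of $z$ lie in $\{|z|^q\le 2/R_0\}$, and*
$$|G^n_\xi(z)|\le C(1/n+|\xi|)^{1/q}.$$
*Moreover $\log|(G_\xi^n)'(z)|=\operatorname{Re}\ell_n(\xi,z)$, where $\ell_n$ is holomorphic and, for $\tau\in[n,n+1]$,*
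$$\ell_n=-(1+\tfrac1q)\log\tau+\log E(\tau\xi)+\rho(z)+O\big(n^{-1/2}+|\xi|^{1/2}+n|\xi|^2\big).\tag{4}$$

*Proof.* Put $z_j=G_\xi^j(z)$ and $w_j=z_j^{-q}$. By (2), if $R_0$ is large, $\xi$ is small and $|w_j|\ge R_0/2$, then
$$w_{j+1}=e^x(w_j+1+\epsilon_j),\qquad \frac{dw_{j+1}}{dw_j}=e^{x+B_j}.$$
Here $\epsilon_j$ and $B_j$ are holomorphic in $(\xi,z_j)$, with $|\epsilon_j|\le C/|w_j|\le\frac12$ and $|B_j|\le C/|w_j|^2$. At $\xi=0$ we get $\operatorname{Re}w_j\ge R_0+j/2$.

*The orbit.* Put $j^*=\min(j+1,1/|\xi|)$ and $S_j=\sum_{i=1}^je^{ix}$. By (3), there is $\delta_1\in(0,\frac14)$ such that
$$|S_j|\ge2\delta_1\,j^*\max(1,|e^{jx}|)\qquad(1\le j\le n).$$
We prove by induction that
$$|w_j|\ge\max(R_0/2,\ \delta_1j^*)\qquad(0\le j\le n).\tag{5}$$
For any prescribed $n_0$, this holds for $j\le n_0$ by continuity, provided $r_0$ is small. Suppose it holds for all indices below $j$. Then
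$$w_j-S_j=e^{jx}w_0+\sum_{i<j}e^{(j-i)x}\epsilon_i .$$
Divide by $\max(1,|e^{jx}|)$. The exponential coefficients then have modulus at most $1$, so the terms with $i+1\le1/|\xi|$ contribute $O(1+\log j^*)$.

The other terms occur only if $j|\xi|>1$, and then $|\operatorname{Re}x|\ge\delta|\xi|$. The moduli of their coefficients form a geometric progression with sum $O(1/|\xi|)$, and for these terms $\epsilon_i=O(|\xi|)$. Therefore
$$|w_j/S_j-1|\le C(1+\log j^*)/j^*\le C_1(j^*)^{-1/2},\tag{6}$$
with $C_1$ independent of $n_0$. Choose $n_0\ge\max(4C_1^2,R_0/\delta_1)$, and then $r_0<1/n_0$. For $j>n_0$, (6) implies (5). This completes the induction and proves the bounds on the orbit.

*The derivative.* By the chain rule we may take
$$\ell_n=-(1+\tfrac1q)(\log w_n-\log w_0)+nx+\sum_{j<n}B_j.$$
The logarithms are principal at $\xi=0$ and are continued radially in $\xi$. For $n\le n_0$ all terms are bounded and (4) is trivial. For $n>n_0$, (6) gives
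$$\log w_n=\log n+\log\frac{e^{nx}-1}{nx}+O(n^{-1/2}+|\xi|^{1/2}).$$

Let $N=\min(n,\lfloor|\xi|^{-1/2}\rfloor)$. By (5),
$$\sum_{N\le j<n}|B_j|=O(1/N+n|\xi|^2).$$
With $N$ now fixed, $\sum_{j<N}B_j$ is holomorphic and uniformly bounded on $\{|\xi|<r_0,\ N\xi\in H\}$. This set contains the disc of radius $r_0/N$. By Schwarz's lemma, the sum differs from its value at $\xi=0$ by $O(N|\xi|)$. Hence
$$\sum_{j<n}B_j=\sum_{j\ge0}B_j|_{\xi=0}+O(1/n+|\xi|^{1/2}+n|\xi|^2).$$
Finally, (3) gives $\log E(nx)=\log E(\tau\xi)+O(|\xi|+n|\xi|^2)$. This proves (4), with
$$\rho=(1+\tfrac1q)\log w_0+\sum_{j\ge0}B_j|_{\xi=0}.\qquad∎$$

By (H1) and the classification of Fatou components, every critical orbit of $f$ converges to an attracting cycle or to $\mathcal O$.

**Lemma 6.** *The map $f_c$ is hyperbolic for all small $\zeta\in\Sigma_a$.*

*Proof.* Attraction to an attracting cycle persists under perturbation. So consider a critical point of $f$ attracted to $\mathcal O$.

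After a rescaling, the forward map $\Phi_\xi=G_\xi^{-1}$ has the form (2) with parameter $-\xi$. The critical orbit contains a point $z_*$ such that $z_*$ and $\Phi_0(z_*)$ lie in one petal $\Pi$ for this family. Choose a connected open $V\Subset\Pi$ containing both.

For a nearby critical point of $f_c$, the corresponding iterate $z$ is joined to $\Phi_\xi(z)$ by a smooth path in $V$. By (3) and (4), $\sup_V|(\Phi_\xi^n)'|\le Ce^{-\delta n|\xi|/2}$ for all $n$. Thus $\Phi_\xi^n(z)$ converges to a fixed point whose multiplier has modulus at most $e^{-\delta|\xi|/2}<1$. ∎

## 4. An induced system

We code backward orbits by contractions between finitely many discs. The discs may overlap, so no Markov partition is needed.

### Construction at $c_0$

Let $P$ be the closure of the union of the forward orbits of the critical values of $f$. It is compact and countably infinite, and $P\cap J=\mathcal O$. Give $W=\widehat{\mathbb C}\setminus P$ its hyperbolic metric.

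The map $f:f^{-1}(W)\to W$ is a covering. Its domain is a proper subdomain of $W$, since it omits $f^{-1}(\mathcal O)\setminus\mathcal O$. Hence $f$ strictly expands the metric at each point of $f^{-1}(W)$.

Take a small neighbourhood $N_1$ of $\mathcal O$. Let $g$ be the inverse branch of $f$ on $N_1$ that preserves $\mathcal O$, and call the other inverse branches *exits*. We may assume that the images of the exits avoid $N_1$.

By the flower theorem, there is an open neighbourhood $N_2\subset N_1$ of $\mathcal O$ with the following property. Near each point of $(J\cap N_2)\setminus\mathcal O$, all iterates $g^l$ are defined, stay in $N_1$, and converge to $\mathcal O$. Put $X=J\setminus N_2$, a compact subset of $W$.

On the closed hyperbolic $1$-neighbourhood of $X$, all inverse branches of $f$ contract by a factor $\theta_0<1$. The same is then true of the inverse branches of every positive iterate. Choose $r<1/2$ so small that

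* hyperbolic balls of radius $2r$ centred on $X$ are simply connected;
* the hyperbolic $2r$-neighbourhood of $J\setminus\mathcal O$ is bounded in $\mathbb C$.

Take a finite $(1-\theta_0)r/4$-dense set $\{z_i\}\subset X$, and put
$$U_i^+=B(z_i,2r),\qquad U_i=B(z_i,r),\qquad Y_i=\overline B\big(z_i,(3+\theta_0)r/4\big).$$
All inverse branches of all iterates of $f$ are defined and univalent on $U_i^+$.

We now define the *edges* starting at $i$. Consider each inverse branch $\varphi$ of $f$ on $U_i^+$.

* If $\varphi(z_i)\in X$, then $\varphi$ is an edge.
* Otherwise, for each $l\ge0$ and each exit $\hat g$, the germ $\hat g\circ g^l\circ\varphi$ at $z_i$, continued to $U_i^+$, is an edge. We call the branches $g^l\circ\varphi$ *intermediate*.

Every edge $e$ satisfies $e(z_i)\in X$. Assign to it one target $j$ with $\operatorname{dist}(e(z_i),z_j)<(1-\theta_0)r/2$. Then
$$e(U_i)\subset B\big(z_j,(1+\theta_0)r/2\big)\Subset\operatorname{int}Y_j.$$

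In the second case above, Montel's theorem and the identity theorem show that $g^l\circ\varphi$ converges to $\mathcal O$ uniformly on $\overline U_i$. Let $G=g^{kq}$ near $\alpha$. Every $G$-orbit converging nontrivially to $\alpha$ enters the open invariant set $\{\operatorname{Re}z^{-q}>R_0\}$ of Lemma 5. By compactness, some $\varphi_0=g^{l_0}\circ\varphi$ maps $\overline U_i$ into a petal $\Pi$.

Therefore all but finitely many edges belong to finitely many sequences
$$e_n=\psi\circ G^n\circ\varphi_0\quad(n\ge1),\qquad\text{where }\psi=\hat g\circ g^{l},\ \ 0\le l<kq .$$
We call these sequences *tails*. Along a tail, $e_n\to p:=\psi(\alpha)\in X$. Increasing $l_0$, we give all edges of a tail the same target $j$, with $p\in\operatorname{int}Y_j$.

Finally, restrict to a minimal nonempty set of indices that is closed under following edges. The resulting graph is strongly connected. It contains a tail. Otherwise the whole backward orbit of some $z_i$ would lie in $\bigcup Y_j$ and could not accumulate on $\mathcal O\subset J$.

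### Perturbation

Put
$$D_n=\{\xi^\kappa:\ |\xi|<r_0,\ n\xi\in H\},\qquad S=\Sigma_a\cap\{|\zeta|<r_0^\kappa\}.$$
Each $D_n$ is star-shaped and invariant under conjugation. It contains $S$ and the disc $|\zeta|<(r_0/n)^\kappa$. We decrease $r_0$ when necessary.

The finitely many edges outside the tails continue holomorphically to inverse branches $e_\zeta$ of iterates of $f_c$. So do $\psi$, $G$ and $\varphi_0$. We take $R_0$ large enough that the continuations of the maps $\psi$ are univalent near $\{|z|^q\le2/R_0\}$.

By Lemma 5, the continuation $e_{n,\zeta}$ of a tail edge is defined on $U_i$ for $\zeta\in D_n$. It is holomorphic in $\zeta$ even when $\kappa=2$, because in the original coordinate it is a composition of maps holomorphic in $c$. Lemma 5 and the chain rule give
$$e_{n,\zeta}(z)=p+O\big((1/n+|\xi|)^{1/q}\big)\tag{7}$$
and, for $\tau\in[n,n+1]$,
$$\log e_{n,\zeta}'(z)=-(1+\tfrac1q)\log\tau+\log M(\tau^\kappa\zeta)+\tilde\rho(z)+O\big(n^{-\frac1{2q}}+|\xi|^{\frac1{2q}}+n|\xi|^2\big).\tag{8}$$
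Here $\tilde\rho$ is bounded and holomorphic on $U_i$ and depends only on the tail. The logarithm on the left is holomorphic on $D_n\times U_i$. Formula (8) holds up to a purely imaginary constant depending on $n$, which cancels in (10) below.

Use (7) for large $n$, and continuity for the remaining edges. For small $r_0$, every perturbed edge from $i$ to $j$ then maps $U_i$ into $Y_j$.

A path $\pi$ in the graph defines a composition $\pi_\zeta$ of edges. For $\zeta\in S\cup\{0\}$, $z\in U_i$ and real $t$ near $h$, we claim that
$$\mathcal P_c(t,z)\asymp\sum_{\pi\text{ starting at }i}|\pi_\zeta'(z)|^t .\tag{9}$$
Indeed, the preimages of the value of an intermediate branch are given by the next intermediate branch and the exits. This persists under perturbation, by continuity for bounded $l$ and by Lemma 5 for large $l$. So each vertex of the tree of preimages of $z$ is reached either by a unique path, or by a path followed by an intermediate branch. A vertex of the second kind has a child of the first kind, obtained by an exit. That child lies in $\bigcup Y_j$, where $|f_c'|$ is bounded. This proves (9).

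## 5. Expansion of the transfer operator

Let $U_i^*=\{\bar z:z\in U_i\}$ and $\mathfrak B=\bigoplus_iH^\infty(U_i\times U_i^*)$. Write $\boldsymbol\zeta=(\zeta,\zeta')$ and $|\boldsymbol\zeta|=\max(|\zeta|,|\zeta'|)$. For an edge $e$ from $i$ to $j$, define an operator $L_e(\boldsymbol\zeta,t)$ on $\mathfrak B$ by
$$(L_eF)_i(z,z')=\exp\Big(\frac t2\Big[\log e_\zeta'(z)+\overline{\log e'_{\bar\zeta'}(\bar z')}\Big]\Big)\,F_j\Big(e_\zeta(z),\overline{e_{\bar\zeta'}(\bar z')}\Big),\tag{10}$$
with all other components zero. It is compact by Montel's theorem. It is holomorphic in $(\boldsymbol\zeta,t)$ in operator norm, by Cauchy's estimates. Put $L=\sum_eL_e$.

For $\zeta'=\bar\zeta$ and on the *diagonal* $z'=\bar z$, the weight in (10) is $|e_\zeta'(z)|^t$. Inequalities between elements of $\mathfrak B$ will refer to the diagonal.

**Lemma 7.** *Let $\sigma\in(0,1)\cup(1,2)$. Let $Q_n$ be holomorphic maps from $D_n^2$ to a Banach space, with $\|Q_n\|\le Cn^{-1-\kappa\sigma}$. Then for $\boldsymbol\zeta\in S^2$,*
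$$\sum_nQ_n(\boldsymbol\zeta)=\sum_nQ_n(0)+\sum_nDQ_n(0)\boldsymbol\zeta+O(|\boldsymbol\zeta|^\sigma),$$
*where the linear term is omitted if $\sigma<1$.*

*Proof.* Put $v=n^\kappa|\boldsymbol\zeta|$, and use Cauchy's estimates on the bidisc of radius $(r_0/n)^\kappa$. The $n$-th remainder is at most $Cn^{-1-\kappa\sigma}\min(1,v)$ if $\sigma<1$, and at most $Cn^{-1-\kappa\sigma}\min(v,v^2)$ if $\sigma>1$. Sum separately over $v\le1$ and $v>1$. ∎

Fix $0<\gamma\le1/(2q\kappa)$ so small that $\sigma:=\beta+\gamma$ satisfies
$$\sigma<2\min(\beta,1),\qquad\text{and}\qquad\sigma<1\ \text{ if }\beta<1 .$$
Put $\mathbf M(\boldsymbol\zeta)=M(\zeta)^{h/2}M(\zeta')^{h/2}$. Define $\boldsymbol\Omega(\boldsymbol\zeta)$ by (1), with $\mathbf M$ in place of $|M|^h$ and $(\zeta+\zeta')/2$ in place of $\operatorname{Re}\zeta$. It is holomorphic on $\Sigma_0^2$, and $\boldsymbol\Omega(\zeta,\bar\zeta)=\Omega(\zeta)$.

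For each tail from $i$ to $j$, define the rank-one operator
$$(R_{\rm tail}F)_i(z,z')=\exp\Big(\frac h2\big[\tilde\rho(z)+\overline{\tilde\rho(\bar z')}\big]\Big)F_j(p,\bar p).$$
Let $R$ be the sum of these operators.

**Proposition 8.** *For some $\eta>0$, the series defining $L$ converges in norm, uniformly for $\boldsymbol\zeta\in S^2\cup\{0\}$ and complex $t$ with $|t-h|<\eta$. Uniformly in such $t$,*
$$\|L(\boldsymbol\zeta,t)-L(0,t)\|=O(|\boldsymbol\zeta|^{\sigma/2}).\tag{11}$$
*Moreover there is an operator-valued linear map $L_1$, independent of $a$, such that*
$$L(\boldsymbol\zeta,h)=L(0,h)+L_1(\boldsymbol\zeta)+\boldsymbol\Omega(\boldsymbol\zeta)R+O(|\boldsymbol\zeta|^\sigma).\tag{12}$$

*Proof.* The finitely many edges outside the tails are handled by Taylor's formula. Fix a tail. For $\boldsymbol\zeta=(\xi^\kappa,\xi'^\kappa)\in D_n^2$, put $T=n(|\xi|+|\xi'|)$.

The errors in (8) are at most $C+Cr_0T$. By (3), the terms $\log M$ have modulus at most $CT$, and the sum of their real parts is at most $C-\delta T$. Therefore
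$$\|L_{e_n}(\boldsymbol\zeta,t)\|\le Cn^{-(1+1/q)\operatorname{Re}t}\exp\big((-\delta h/2+Cr_0+C\eta)T\big)\le Cn^{-1-\kappa\sigma/2}$$
for small $r_0$ and $\eta$, since $\sigma/2<\beta$. This proves convergence, and Lemma 7 gives (11).

Now take $t=h$. The errors in (7) and (8) are also $O(n^{-1/(2q)}(1+T)^2)$. By (7) and Cauchy's estimates, the value of $F_j$ in (10) differs from $F_j(p,\bar p)$ by $O(\|F\|\,n^{-1/(2q)}(1+T)^2)$. Using $|e^v-1|\le|v|e^{|v|}$, we obtain for $\tau\in[n,n+1]$
$$\big\|L_{e_n}(\boldsymbol\zeta,h)-\tau^{-s}\mathbf M(\tau^\kappa\boldsymbol\zeta)R_{\rm tail}\big\|\le Cn^{-s-\frac1{2q}}(1+T)^2e^{(-\delta h/2+Cr_0)T}\le Cn^{-1-\kappa\sigma}.$$
Thus Lemma 7 applies to
$$Q_n(\boldsymbol\zeta)=L_{e_n}(\boldsymbol\zeta,h)-\Big(\int_n^{n+1}\tau^{-s}\mathbf M(\tau^\kappa\boldsymbol\zeta)\,d\tau\Big)R_{\rm tail}.$$
The germs of the $Q_n$ at $0$ do not depend on $a$. Finally, applying Taylor's formula to $\mathbf M$ on $0<\tau\le1$ and using $s<2\kappa+1$, we get
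$$\int_1^\infty\tau^{-s}\big(\mathbf M(\tau^\kappa\boldsymbol\zeta)-1\big)\,d\tau=\boldsymbol\Omega(\boldsymbol\zeta)+\text{const}\cdot(\zeta+\zeta')+O(|\boldsymbol\zeta|^2).$$
Summing over the tails gives (12). ∎

## 6. The eigenvalue and the proof of Theorem 1

**Lemma 9.** *The compact operator $L_0=L(0,h)$ has $1$ as an algebraically simple eigenvalue. It has an eigenfunction $u$ with $u\asymp1$ on the diagonal. The dual eigenvector is $\nu(F)=\int F(z,\bar z)\,d\nu(z)$, where $\nu$ is a finite positive measure on $Y=\bigsqcup Y_i$ that charges every $Y_i$.*

*Proof.* *Existence.* On the diagonal, $L_0$ also acts as a positive operator on $C(Y)$. The Schauder–Tychonoff theorem gives a probability measure $\nu$ and a number $\Lambda_0>0$ with $L_0^*\nu=\Lambda_0\nu$. An edge from $i$ to $j$ gives $\nu(Y_j)\ge\delta\nu(Y_i)$. By strong connectivity, $\nu$ charges every $Y_i$.

Put $Z_n(i)=(L_0^n1)_i(z_i,\bar z_i)$. Koebe's theorem on $U_i^+$ gives
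$$(L_0^n1)_i\asymp Z_n(i),\qquad \|L_0^n\|\le C\max_iZ_n(i).$$
Integrating against $\nu$ gives $\sum_iZ_n(i)\asymp\Lambda_0^n$. An edge from $i$ to $j$ gives $\delta Z_n(j)\le Z_{n+1}(i)\le CZ_n(i)$. Hence $Z_n(i)\asymp\Lambda_0^n$ for every $i$.

So $L_0/\Lambda_0$ is compact and power-bounded. It has no Jordan block at $1$, and its Cesàro averages converge. Applied to the function $1$, they converge to an eigenfunction $u\asymp1$.

*Simplicity.* Suppose $L_0F=\Lambda_0F$, and let $v$ be the real or imaginary part of $F/u$ on $Y$. Then $v(z)$ is an average of the values $v(e(z))$ with positive weights. So the sets where $v$ attains its maximum and its minimum are invariant under all edges. Both sets therefore meet every $Y_i$. Applying the same long path to both brings them arbitrarily close. Hence $v$ is constant. Since the diagonal is maximally totally real, $F$ is a multiple of $u$.

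*The eigenvalue is $1$.* Suppose $\Lambda_0<1$. Then $L(0,t)$ has spectral radius less than $1$ for some $t<h$. By (9), $\mathcal P_{c_0}(t,\cdot)$ converges on $U_i$, contradicting (F2).

Suppose $\Lambda_0>1$. Choose $n$ with $L_0^n1\ge3$. Some finite partial sum $\hat L$ of $L_0=\sum_e L_e$ then satisfies $\hat L^n1\ge2$, so $\hat L^{nN}1\ge2^N$ for all $N$. This sum involves only preimages of depth $O(N)$.

On the other hand, the inverse branches of $f^l$ on $U_i$ have disjoint images, and $U_i$ has positive $h$-conformal measure. By Koebe's theorem,
$$\sum_{f^l(y)=z_i}|(f^l)'(y)|^{-h}\le C\qquad\text{for all }l.$$
Thus $2^N=O(N)$, a contradiction. ∎

**Proof of Theorem 1.** Normalize $\nu(u)=1$. By analytic perturbation theory, each operator $L$ near $L_0$ has a unique spectral value $\Lambda(L)$ near $1$. It is a simple eigenvalue, depends holomorphically on $L$, and has an eigenfunction close to $u$. Moreover
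$$\Lambda(L)=1+\nu\big((L-L_0)u\big)+O(\|L-L_0\|^2).\tag{13}$$
After decreasing $r_0$ and $\eta$, write $\Lambda(\boldsymbol\zeta,t)=\Lambda(L(\boldsymbol\zeta,t))$.

*Step 1: the $t$-derivative.* Choose $n$ such that $|\pi_0'|\le1/2$ for every path of length $n$. At $(0,h)$, on the diagonal,
$$\partial_t(L^n)u=\sum_\pi\log|\pi_0'|\;|\pi_0'|^h\;u\circ\pi_0\le-(\log2)\,u .$$
Since $n\,\partial_t\Lambda(0,h)=\nu(\partial_t(L^n)u)$, we get
$$\mu:=-\partial_t\Lambda(0,h)>0.$$

*Step 2: solving $\Lambda=1$.* By (11),
$$\Lambda(\boldsymbol\zeta,t)-\Lambda(0,t)=O(|\boldsymbol\zeta|^{\sigma/2}).$$
By Cauchy's estimates, the same bound holds for the $t$-derivative of this difference on a smaller disc. By Rouché's theorem, for small $\boldsymbol\zeta\in S^2$ the equation $\Lambda(\boldsymbol\zeta,t)=1$ has a unique root $t=\mathcal D(\boldsymbol\zeta)$ near $h$, and this root is simple. So $\mathcal D$ is holomorphic, and $\mathcal D-h=O(|\boldsymbol\zeta|^{\sigma/2})$. Taylor's formula in $t$ gives
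$$0=\Lambda(\boldsymbol\zeta,h)-1-\mu\,(\mathcal D-h)+O(|\boldsymbol\zeta|^\sigma).$$
Combining this with (11), (12) and (13), we obtain
$$\mathcal D(\boldsymbol\zeta)=h+\frac{\nu(L_1(\boldsymbol\zeta)u)}{\mu}+K\,\boldsymbol\Omega(\boldsymbol\zeta)+O(|\boldsymbol\zeta|^{\beta+\gamma}),\qquad K=\frac{\nu(Ru)}{\mu}.\tag{14}$$
We have $K>0$, because the graph contains a tail, $u$ is positive, and $\nu$ charges every $Y_i$. Neither $K$ nor the linear term depends on $a$.

*Step 3: the root is the dimension.* Let $\boldsymbol\zeta=(\zeta,\bar\zeta)$. The antilinear involution $F(z,z')\mapsto\overline{F(\bar z',\bar z)}$ conjugates $L(\boldsymbol\zeta,t)$ to $L(\boldsymbol\zeta,\bar t)$. So $\Lambda$ is real for real $t$, and $\mathcal D(\boldsymbol\zeta)$ is real. By Steps 1 and 2, $\Lambda$ is strictly decreasing in real $t$ near $h$.

For such $t$, the operator $L$ has positive weights on the diagonal. Its eigenfunction is bounded there and has real part bounded below by a positive constant. Hence $L^n1\asymp\Lambda^n$. By (9), for $z\in U_i$ the series $\mathcal P_c(t,z)$ converges exactly when $t>\mathcal D(\zeta,\bar\zeta)$.

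A closed path maps $U_i$ into the compact set $Y_i$, so it has an attracting fixed point. This is a repelling periodic point of $f_c$, so $U_i$ meets $J(f_c)$. Lemma 6 and (F1) now give
$$d(c)=\mathcal D(\zeta,\bar\zeta).$$

*Step 4: derivatives.* The remainder in (14) is holomorphic on $S^2$ near $0$. If $a<a'<1$ and $\zeta\in\Sigma_{a'}$ is small, then $S^2$ contains a bidisc of radius $\delta|\zeta|$ about $(\zeta,\bar\zeta)$. By Cauchy's estimates, the derivatives of order $j$ of the remainder at this point are $O(|\zeta|^{\beta+\gamma-j})$.

Restrict (14) to $\zeta'=\bar\zeta$ and take real parts. The linear term becomes $\operatorname{Re}(A\zeta)$ for some $A\in\mathbb C$. If $\beta<1$, it is absorbed in the error, since then $\beta+\gamma<1$. As $a$ was arbitrary, the theorem follows. ∎

## References

[ADU] J. Aaronson, M. Denker, M. Urbański, *Ergodic theory for Markov fibred systems and parabolic rational maps*, Trans. Amer. Math. Soc. 337 (1993), 495–548.

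[BT1] X. Buff, Tan Lei, *Dynamical convergence and polynomial vector fields*, J. Differential Geom. 77 (2007), 1–41.

[BT2] X. Buff, Tan Lei, *The quadratic dynatomic curves are smooth and irreducible*, in Frontiers in Complex Dynamics, Princeton Univ. Press, 2014, 49–72.

[DGM] N. Dobbs, J. Graczyk, N. Mihalache, *Precise asymptotics at the tip of the Mandelbrot set*, arXiv:2607.29326.

[DH] A. Douady, J. H. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. Orsay, 1984–85.

[DSZ] A. Douady, P. Sentenac, M. Zinsmeister, *Implosion parabolique et dimension de Hausdorff*, C. R. Acad. Sci. Paris 325 (1997).

[HZ] G. Havard, M. Zinsmeister, *Thermodynamic formalism and variations of the Hausdorff dimension of quadratic Julia sets*, Comm. Math. Phys. 210 (2000).

[J1] L. Jaksztas, *On the derivative of the Hausdorff dimension of the quadratic Julia sets*, Trans. Amer. Math. Soc. 363 (2011), 5251–5291.

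[J2] L. Jaksztas, *On the directional derivative of the Hausdorff dimension of quadratic polynomial Julia sets at 1/4*, arXiv:1905.09126.

[J3] L. Jaksztas, *On the directional derivative of the Hausdorff dimension of quadratic polynomial Julia sets at −2*, arXiv:2301.04519.

[JP] O. Jenkinson, M. Pollicott, *Calculating Hausdorff dimension of Julia sets and Kleinian limit sets*, Amer. J. Math. 124 (2002).

[JZ] L. Jaksztas, M. Zinsmeister, *On the derivative of the Hausdorff dimension of the Julia sets for $z^2+c$*, arXiv:1712.03102.

[McM] C. T. McMullen, *Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps*, Comment. Math. Helv. 75 (2000), 535–593.

[Mil] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton Univ. Press, 2006.

[MU] R. D. Mauldin, M. Urbański, *Graph Directed Markov Systems*, Cambridge Univ. Press, 2003.

[R] D. Ruelle, *Repellers for real analytic maps*, Ergodic Theory Dynam. Systems 2 (1982).

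[Z] A. Zdunik, *Parabolic orbifolds and the dimension of the maximal measure for rational maps*, Invent. Math. 99 (1990).
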